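\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled,linesnumbered]{algorithm2e}
\usepackage{fullpage}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sstar}{\Sigma^\star}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\mat}[1]{\mathbf{#1}}
\newcommand{\A}{\mat{A}}
\newcommand{\mI}{\mat{I}}
\newcommand{\mP}{\mat{P}}
\newcommand{\mQ}{\mat{Q}}
\newcommand{\mR}{\mat{R}}
\newcommand{\mU}{\mat{U}}
\newcommand{\mW}{\mat{W}}
\newcommand{\azero}{\boldsymbol{\alpha}_0}
\newcommand{\ainf}{\boldsymbol{\alpha}_\infty}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\normop}[1]{\|#1\|_{\mathrm{op}}}
\newcommand{\normtr}[1]{\|#1\|_{\mathrm{tr}}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\Span}{\texttt{Span}}

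\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\title{Approximate Minimization of Probabilistic Automata\\ in Total Variation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Approximate minimization of weighted finite automata (WFA) has been analyzed
mainly in the $\ell^2$ and Hankel norms. A probability distribution on strings
can be exponentially small in both, and the error that matters for it is total
variation. We give an algorithm for this error measure. Its input is a WFA of
any size computing a distribution $f$ concentrated on strings of length less
than $T$, together with parameters $k$, $B$ and $\eps$. Its output is a WFA
with $(kBT/\eps)^{O(\log^2T)}$ states computing a function $h$ such that
\[
\norm{f-h}_1\le\norm{f-g}_1+\eps
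\]
for every $k$-state probabilistic automaton $g$ with $\chi^2(g\|f)\le B$. The
running time is polynomial in the input size and in the state bound. There is
no assumption on singular values, mixing or observability, and a constant
fraction of $f$ may be arbitrary. Without the condition on $\chi^2$, the error
is at most $5kT^2\norm{f-g}_1^{1/3}+\eps$. The general method known before
multiplies the error by $k^{\Theta(\log T)}$.

The algorithm competes with all functions whose suitably weighted Hankel
matrices have bounded trace norm. It therefore also gives total variation
bounds in terms of singular values, and it learns a WFA from next-symbol
queries in the non-realizable setting. Finally, we show that the dependence on
$T$ cannot be dropped. It is NP-hard to distinguish $n$-state probabilistic
automata that are $2^{-n}$-close to an automaton with $n^{\xi}$ states from
those for which no WFA with $n-n^{\xi}$ states is noticeably better than zero.
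\end{abstract}

\section{Introduction}\label{sec:intro}

Suppose a large probabilistic automaton behaves almost like a small one. Can we
find a small automaton that assigns almost the right probability to
\emph{every event}? This is approximate minimization in total variation or,
equivalently, in the $\ell^1$ norm. The contributions of this paper are
\begin{itemize}
\item An algorithm that fits a weighted finite automaton (WFA) to an arbitrary
distribution in $\ell^1$, and does as well as every function of bounded
\emph{weighted Hankel norm} (Theorem~\ref{thm:fit}).
\item An approximate minimization algorithm with quasi-polynomial time and
output size. It matches, up to $\eps$, the error of the best $k$-state
probabilistic automaton at bounded $\chi^2$-divergence from the input
(Theorem~\ref{thm:main}).
\item A proof that the problem is intractable in a very strong sense if the
cost may not depend on the length of the strings (Theorem~\ref{thm:hard}).
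\end{itemize}

The systematic study of approximate minimization of WFA began with Balle,
Panangaden and Precup \cite{BPP15}. They truncate a canonical form, the singular
value automaton, and bound the $\ell^2$ error by the discarded Hankel singular
values. The bound was sharpened in \cite{BPP19}. Optimal approximations in the
Hankel norm are known for one-letter alphabets \cite{BLPPR21}. On strings of a
fixed length a WFA is a tensor train, or matrix product state, and there a
near-optimal $\ell^2$ approximation can be computed with a constant-factor
increase in rank \cite{CC26}.

The main examples behind this theory are probability distributions, and for
them these norms can say very little. The uniform distribution on $\{0,1\}^T$
has $\ell^2$ norm and Hankel norm $2^{-T/2}$, so the zero automaton approximates
it extremely well in both. By contrast, a WFA with $\ell^1$ error $\eps$ gives
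the probability of any regular language to within $\eps$.

Much less is known in $\ell^1$. Kulesza, Rao and Singh \cite{KRS14} treat a
restricted class of hidden Markov models (HMM), and Kiefer and Wachter
\cite{KW14} study the removal of small weights during exact minimization. The
guarantees for spectral learning \cite{HKZ12} assume that the target is a small
HMM and depend on its smallest singular values. The difficulty is that a
projection in $\ell^1$ can have large norm, so an error made at one position may
be amplified at every later one.

Two earlier results address this difficulty, and they are the closest to ours.
Guth Jarkovsk\'y, Moln\'ar, Schuch and Cirac \cite{GMSC20}, working with quantum
states, merge approximations along a binary tree. If each prefix--suffix matrix
has a rank-$k$ approximation with error $\eta$, they obtain a tensor train of
rank $k$ with error at most $(2k+1)^{\log_2T+1}\eta$. This is informative only
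when $\eta$ is quasi-polynomially small. Liu and Moitra \cite{LM25}, improving
on \cite{KKMZ23}, learn every distribution of low rank from conditional samples
in polynomial time. Their theorem is for the realizable case, and their
hypothesis is not a WFA: it stops the amplification by solving a convex program
after every symbol. Our algorithm returns an ordinary WFA and tolerates a
constant amount of contamination, at the price of quasi-polynomially many
states. To our knowledge, no algorithm with these two properties was known to
run in time subexponential in $k$ and $T$.

Several of our tools are borrowed. Subspaces are merged along a binary tree, as
in the hierarchical SVD \cite{Gra10} and the rigorous renormalization group
\cite{ALVV17}. They are grown by an energy increment argument in the style of
Frieze and Kannan \cite{FK99}; a similar loop appears in \cite{CC26}. Our
weights follow the recursion of partition tree weighting \cite{VWBG13}, the
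outer loop is online gradient ascent \cite{Zin03}, and the estimators come from
the classical simulation of quantum algorithms \cite{VdN11,Tang19}. The new
ingredient is a recursion in which every interval of positions carries its own
inner product. These inner products are not tensor products of one another, and
each interval repairs the mismatch by repeatedly querying its two halves.

Section~\ref{sec:background} fixes notation. Section~\ref{sec:norm} defines the
weighted Hankel norm and gives the fitting algorithm, whose sampling routines
are in Appendix~\ref{sec:app}. Section~\ref{sec:min} applies it to approximate
minimization. Section~\ref{sec:discuss} contains the hardness result and two
further applications, and Section~\ref{sec:concl} lists what remains open.

\section{Background}\label{sec:background}

\subsection{Notation for Matrices and Tensors}

Let $\Gamma$ be a finite alphabet and $[T]=\{1,\dots,T\}$. For $J\subseteq[T]$,
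let $\cH_J$ be the space of real functions on $\Gamma^J$, with the standard
inner product and Euclidean norm $\norm{\cdot}$. We write $J^c=[T]\setminus J$,
and $x_J$ for the restriction of a string $x$ to $J$. If $f$ is a distribution
on $\Gamma^T$, then $f_J$ is the distribution of $x_J$. Quotients and square
roots of functions are pointwise. A matrix acting on $\cH_J$ also acts on
$\cH_{[T]}=\cH_J\otimes\cH_{J^c}$ through the first factor, and a function on
$\Gamma^J$ acts by pointwise multiplication.

A vector $\Phi\in\cH_{[T]}$ can be arranged as a matrix $\Phi_{\langle J\rangle}$
with columns indexed by $x_J$ and rows by $x_{J^c}$. For $u\in\cH_J$ we put
$\Phi[u]=\Phi_{\langle J\rangle}u$. For $u,v\in\cH_J$ and a symmetric matrix
$\mat{M}$ on $\cH_J$,
\begin{equation}\label{eq:basic}
(\mat{M}\Phi)[u]=\Phi[\mat{M}u],\qquad
\ip{\Phi[u]}{\Phi[v]}=\ip{\Phi}{uv^\top\Phi},\qquad
|\ip{\Phi}{\Psi}|\le\normop{\Phi_{\langle J\rangle}}\normtr{\Psi_{\langle J\rangle}}.
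\end{equation}
Here $\normop{\cdot}$ is the largest singular value and $\normtr{\cdot}$ is the
sum of the singular values.

We use a regularized projection onto the columns of a matrix $\mU$. Define
\[
\mR_\mU=(\mI+\mU^\top\mU)^{-1}\mU^\top,\qquad \mP_\mU=\mU\mR_\mU,\qquad
\mQ_\mU=\mI-\mP_\mU=(\mI+\mU\mU^\top)^{-1}.
\]
If $\mU$ has no columns, then $\mP_\mU=0$. All three matrices have operator norm
at most $1$, the last two are symmetric positive semidefinite, and
\begin{equation}\label{eq:ridge}
\norm{\mR_\mU a}^2+\norm{\mP_\mU a}^2=\ip{a}{\mP_\mU a}\le\norm{a}^2 .
\end{equation}

\subsection{Weighted and Probabilistic Automata}

A WFA over $\Sigma$ with $n$ states consists of vectors $\azero,\ainf\in\R^n$
and matrices $\A_\sigma\in\R^{n\times n}$, $\sigma\in\Sigma$. It computes
$f(x)=\azero^\top\A_x\ainf$, where $\A_x=\A_{x_1}\cdots\A_{x_t}$. A
\emph{probabilistic automaton} (PA) is a WFA with nonnegative weights that
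computes a probability distribution on $\sstar$ and satisfies
$\azero^\top\mat{1}=1$ and $\ainf+\sum_\sigma\A_\sigma\mat{1}=\mat{1}$. By a
\emph{$k$-state HMM} on $\Gamma^T$ we mean a distribution
$g(x)=\azero^\top\A_x\mat{1}$, where $\azero\in\R^k$ is a probability vector and
the $\A_\sigma$ are nonnegative with row-stochastic sum. We often identify an
automaton with its function.

For distributions $f,g$ the total variation distance is $\frac12\norm{f-g}_1$,
and
\[
\chi^2(g\|f)=\sum_x\frac{(g(x)-f(x))^2}{f(x)}=\sum_x\frac{g(x)^2}{f(x)}-1 ,
\]
with $0/0=0$. By Cauchy--Schwarz, $\norm{f-g}_1^2\le\chi^2(g\|f)$. Neither
quantity increases when $f$ and $g$ are pushed forward by the same map.

As in \cite{BPP15}, running times count operations on real numbers, and a
symmetric eigenproblem of order $d$ costs $O(d^3)$. Square roots, comparisons
and biased coin flips have unit cost. The hardness result is in the Turing
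model.

\section{A Weighted Hankel Norm}\label{sec:norm}

This section concerns strings of one length $T=2^D\ge2$. We define a norm that
measures how far a function is from having few states, and we show how to
compete in $\ell^1$ with all functions in a ball of this norm.

\subsection{Definition of the Norm}

The \emph{dyadic intervals} are $[T]$ and, recursively, the left and right
halves $I_0,I_1$ of each dyadic interval $I$ with $|I|>1$. They form a binary
tree. Let $\cS(I)$ consist of the siblings of $I$ and of its ancestors; these
intervals partition $I^c$. Put
\[
\cP(I)=\{I_0,I_1\}\cup\cS(I)\ \text{ if }|I|>1,\qquad
\cP(I)=\{I\}\cup\cS(I)\ \text{ if }|I|=1 .
\]
Thus $\cP(I)$ partitions $[T]$ into at most $D+1$ intervals, each contained in
$I$ or in $I^c$.

\begin{definition}
A \emph{reference family} $\nu$ assigns a strictly positive distribution $\nu_J$
on $\Gamma^J$ to each dyadic $J\ne[T]$. Put
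$\nu^I=\bigotimes_{J\in\cP(I)}\nu_J$. The \emph{weighted Hankel norm} of
$g:\Gamma^T\to\R$ is
\[
\norm{g}_\nu=\max_{I\text{ dyadic}}\
\Big\|\big(g/\sqrt{\nu^I}\big)_{\langle I\rangle}\Big\|_{\mathrm{tr}} .
\]
\end{definition}

The matrix $g_{\langle I\rangle}$ is a Hankel matrix of infixes against their
contexts, so this is a weighted relative of the Schatten--Hankel $1$-norm of
\cite{BPP15}. Division by $\sqrt{\nu^I}$ only rescales rows and columns. The
weights allow a distribution of high entropy to have norm of moderate size.

\begin{theorem}\label{thm:fit}
Suppose we can evaluate and sample a distribution $f$ on $\Gamma^T$ and the
members of a reference family $\nu$. Given $\Lambda\ge1$ and $0<\eps<1$, a
randomized algorithm returns a WFA with at most $K=(\Lambda T/\eps)^{O(\log T)}$
states, using $K\cdot\poly(|\Gamma|)$ operations and oracle calls. Its function
$h$ vanishes outside $\Gamma^T$ and, with probability at least $0.9$,
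\[
\norm{f-h}_1\le\min\{\norm{f-g}_1:\ g:\Gamma^T\to\R,\ \norm{g}_\nu\le\Lambda\}+\eps .
\]
\end{theorem}

The rest of the section proves this theorem. Fix
\[
\delta=\frac{\eps}{14T^4\Lambda},\qquad M=\lceil2/\delta^2\rceil .
\]
Set $\nu_{[T]}=f$. For $|I|=1$ let $\mu_I=\nu_I$ and $\kappa_I=1$, and for
$|I|>1$ let
\[
\mu_I=\tfrac12\big(\nu_I+\mu_{I_0}\otimes\mu_{I_1}\big),\qquad
\kappa_I=\sqrt{\frac{\mu_{I_0}\otimes\mu_{I_1}}{2\mu_I}} .
\]
Each $\mu_I$ is a strictly positive distribution that we can evaluate and
sample. Moreover $\mu_I\ge\nu_I/2$ and $0<\kappa_I\le1$. We abbreviate
$\mu=\mu_{[T]}$.

A vector $u\in\cH_I$ will stand for the function $\sqrt{\mu_I}\,u$, whose
$\ell^1$ norm is at most $\norm{u}$. If $v$ and $w$ stand for two functions on
the halves of $I$, then $\sqrt2\,\kappa_I(v\otimes w)$ stands for their product.

\subsection{Computing Subspaces of Automata}

The core of the method is Algorithm~\ref{alg:span}. It receives an interval $I$
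and a test vector $\Phi$. It collects vectors that stand for small automata,
until the part of $\Phi$ they do not explain is nearly orthogonal to every
function of small norm. In each round the two halves are asked about the current
residual, and the best combination of their answers is kept.

\begin{algorithm}[ht]
\DontPrintSemicolon
\caption{$\Span(I,\Phi)$}\label{alg:span}
\KwIn{A dyadic interval $I$ and a vector $\Phi\in\cH_{[T]}$ with $\norm{\Phi}\le1$}
\KwOut{A matrix $\mU$ with columns in $\cH_I$}
$\mU\leftarrow$ the matrix with no columns\;
\While{true}{
  $\Psi\leftarrow\kappa_I\mQ_\mU\Phi$\;
  \eIf{$|I|=1$}{$\mW\leftarrow$ the identity matrix on $\cH_I$\;}{
    $\mU_0\leftarrow\Span(I_0,\Psi)$;\quad
    $\mU_1\leftarrow\Span(I_1,\mP_{\mU_0}\Psi)$;\quad
    $\mW\leftarrow\mU_0\otimes\mU_1$\;}
  Let $\cN(c)=\norm{c}^2+\norm{\kappa_I\mW c}^2$ and
  $\lambda=\max\{\norm{\Psi[\mW c]}:\cN(c)\le1\}$\;
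  Either establish that $\lambda\le4\delta$ and return $\mU$, or find $c$ with
  $\cN(c)\le1$ and $\norm{\Psi[\mW c]}\ge2\delta$ and append the column
  $u=\frac12\kappa_I\mW c$ to $\mU$\label{line:step}\;
}
\end{algorithm}

The test vectors in the recursive calls have norm at most $1$, since they are
images of $\Phi$ under contractions. These vectors are exponentially long and
are never written down. We first analyze the algorithm assuming that
line~\ref{line:step} is carried out correctly, and return to its cost in
Section~\ref{sec:cost}.

\begin{lemma}\label{lem:size}
The loop of $\Span(I,\Phi)$ runs at most $M$ times. Every column $u$ satisfies
$\delta\le\norm{u}\le1/2$. The function $\sqrt{\mu_I}\,u$, extended by zero to
strings of length other than $|I|$, is computed by a WFA with at most
$2(2M)^{\log_2|I|}$ states.
\end{lemma}
\begin{proof}
A new column has $\norm{u}\le1/2$ because $\cN(c)\le1$. By \eqref{eq:basic},
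$\norm{\Phi[\mQ_\mU u]}=\frac12\norm{\Psi[\mW c]}\ge\delta$, which also gives
$\norm{u}\ge\delta$. By the Sherman--Morrison formula, appending $u$ decreases
$\ip{\Phi}{\mQ_\mU\Phi}\in[0,1]$ by
\[
\frac{\norm{\Phi[\mQ_\mU u]}^2}{1+\ip{u}{\mQ_\mU u}}\ge\frac45\delta^2 .
\]
So there are at most $1+5/(4\delta^2)\le M$ rounds.

A function of one symbol needs two states. For $|I|>1$, let $v_j$ and $w_l$ be
the columns of $\mU_0$ and $\mU_1$. Then
\[
\sqrt{\mu_I}\,u=\frac1{\sqrt8}\sum_{j,l}c_{jl}\,
(\sqrt{\mu_{I_0}}\,v_j)\otimes(\sqrt{\mu_{I_1}}\,w_l).
\]
Take the disjoint union of the at most $2M$ automata for the factors. Keep the
initial weights of the left automata and the final weights of the right ones.
Link each state of the $j$th left automaton to each state of the $l$th right
automaton by an empty transition. Its weight is $c_{jl}/\sqrt8$ times the old
final weight of the source and the old initial weight of the target. Composing
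these links with the transitions that follow them removes them without adding
states.
\end{proof}

For $g:\Gamma^T\to\R$ and a dyadic interval $I$, define
$g^{(I)}=g\big/\sqrt{\mu_I\otimes\bigotimes_{J\in\cS(I)}\mu_J}$. The next lemma
is the key estimate. Errors grow by only a constant factor at each level of the
tree, however many columns have been collected.

\begin{lemma}\label{lem:residual}
If $\mU=\Span(I,\Phi)$, then for every $g:\Gamma^T\to\R$,
\[
|\ip{\mQ_\mU\Phi}{g^{(I)}}|\le6\delta T|I|^3\norm{g}_\nu .
\]
\end{lemma}
\begin{proof}
Let $G=g\big/\sqrt{\bigotimes_{J\in\cP(I)}\mu_J}$. The matrix
$G_{\langle I\rangle}$ is obtained from $(g/\sqrt{\nu^I})_{\langle I\rangle}$ by
at most $D+1$ row or column scalings $\sqrt{\nu_J/\mu_J}\le\sqrt2$. Hence
\begin{equation}\label{eq:trace}
\normtr{G_{\langle I\rangle}}\le\sqrt{2T}\,\norm{g}_\nu\le T\norm{g}_\nu .
\end{equation}
We use induction on $|I|$. All variables refer to the last round, in which
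$\lambda\le4\delta$. By homogeneity,
\begin{equation}\label{eq:stop}
\cN(c)\le2\quad\Longrightarrow\quad\norm{\Psi[\mW c]}\le4\sqrt2\,\delta\le6\delta .
\end{equation}

If $|I|=1$, then $g^{(I)}=G$ and $\Psi=\mQ_\mU\Phi$. By \eqref{eq:stop} we have
$\normop{\Psi_{\langle I\rangle}}\le6\delta$, and the claim follows from
\eqref{eq:basic} and \eqref{eq:trace}.

If $|I|>1$, then $G=g^{(I_0)}=g^{(I_1)}$ and $g^{(I)}=\sqrt2\,\kappa_IG$.
Therefore $\ip{\mQ_\mU\Phi}{g^{(I)}}=\sqrt2\,\ip{\Psi}{G}$. Write
\[
\Psi=\mQ_{\mU_0}\Psi+\mQ_{\mU_1}\mP_{\mU_0}\Psi+\Xi,\qquad
\Xi=(\mP_{\mU_0}\otimes\mP_{\mU_1})\Psi .
\]
The first two terms are the residuals of the two recursive calls. By induction,
each has inner product with $G$ of absolute value at most
$6\delta T(|I|/2)^3\norm{g}_\nu$.

For the third term, let $a\in\cH_I$ be a unit vector and put
$c=(\mR_{\mU_0}\otimes\mR_{\mU_1})a$. Then
$\mW c=(\mP_{\mU_0}\otimes\mP_{\mU_1})a$, so $\cN(c)\le2$ and
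$\Xi[a]=\Psi[\mW c]$. By \eqref{eq:stop},
$\normop{\Xi_{\langle I\rangle}}\le6\delta$, and by \eqref{eq:trace},
$|\ip{\Xi}{G}|\le6\delta T\norm{g}_\nu$. It remains to note that
$\sqrt2\,(2(|I|/2)^3+1)\le|I|^3$ for $|I|\ge2$.
\end{proof}

\subsection{Fitting in Total Variation}

We use $\Span$ to answer a bounded test $\phi:\Gamma^T\to[-1,1]$ with an
automaton. Put $\Phi=\phi\sqrt\mu$, so that $\norm{\Phi}\le1$, and let
$\mU=\Span([T],\Phi)$. Find a feasible point $c$ whose value is within
$\delta\Lambda$ of the optimum of
\begin{equation}\label{eq:root}
\max\ \ip{\Phi}{\mU c}\quad\text{subject to}\quad
\norm{c}^2+\norm{\mU c}^2\le9\Lambda^2 .
\end{equation}
The \emph{response} to $\phi$ is the function $h_\phi=\sqrt\mu\,\mU c$.

\begin{lemma}\label{lem:respond}
The response is computed by a WFA with at most $(2M)^{D+1}$ states. It satisfies
$\norm{h_\phi/\sqrt\mu}\le3\Lambda$, and
$\ip{\phi}{h_\phi}\ge\ip{\phi}{g}-\eps/2$ whenever $\norm{g}_\nu\le\Lambda$.
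\end{lemma}
\begin{proof}
The first two claims follow from Lemma~\ref{lem:size} and feasibility. Let
$\hat g=g/\sqrt\mu=g^{([T])}$. Since $\mu\ge\nu^{[T]}/8$, and the trace norm of
a matrix with one row is its Euclidean norm, $\norm{\hat g}\le3\Lambda$. By
\eqref{eq:ridge}, the point $\mR_\mU\hat g$ is feasible for \eqref{eq:root}. By
Lemma~\ref{lem:residual} its value is
\[
\ip{\Phi}{\mP_\mU\hat g}=\ip{\phi}{g}-\ip{\mQ_\mU\Phi}{\hat g}
\ge\ip{\phi}{g}-6\delta T^4\Lambda .
\]
The total loss is at most $7\delta T^4\Lambda=\eps/2$.
\end{proof}

Now let $S=\lceil100\Lambda^2/\eps^2\rceil$ and $\gamma=1/(5\Lambda\sqrt S)$.
Starting from $\phi_1=0$, define
\begin{equation}\label{eq:outer}
h_r=h_{\phi_r},\qquad
\phi_{r+1}=\operatorname{clip}\Big(\phi_r+\gamma\,\frac{f-h_r}{\mu}\Big),\qquad
h=\frac1S\sum_{r=1}^Sh_r ,
\end{equation}
where $\operatorname{clip}$ truncates each value to $[-1,1]$. The algorithm of
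Theorem~\ref{thm:fit} returns the WFA for $h$. It has at most
$S(2M)^{D+1}=(\Lambda T/\eps)^{O(\log T)}$ states.

\begin{lemma}\label{lem:outer}
If $\norm{g}_\nu\le\Lambda$, then $\norm{f-h}_1\le\norm{f-g}_1+\eps$.
\end{lemma}
\begin{proof}
Let $\phi^*=\operatorname{sign}(f-h)$ and
$\Delta_r=\norm{(\phi_r-\phi^*)\sqrt\mu}^2$, so $\Delta_1\le1$. Since
$\mu\ge f/2$, we have $\norm{(f-h_r)/\sqrt\mu}\le\sqrt2+3\Lambda\le5\Lambda$.
Clipping moves no value away from $\phi^*$, so
\[
\Delta_{r+1}\le\Delta_r-2\gamma\ip{\phi^*-\phi_r}{f-h_r}+25\gamma^2\Lambda^2 .
\]
Summing gives $\frac1S\sum_r\ip{\phi^*-\phi_r}{f-h_r}\le5\Lambda/\sqrt S\le\eps/2$.
With Lemma~\ref{lem:respond},
\[
\norm{f-h}_1=\frac1S\sum_r\ip{\phi^*}{f-h_r}
\le\frac1S\sum_r\ip{\phi_r}{f-g}+\eps\le\norm{f-g}_1+\eps .\qedhere
\]
\end{proof}

\subsection{Computational Complexity}\label{sec:cost}

Note that $S,T\le M$. By Lemma~\ref{lem:size}, the whole computation executes
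line~\ref{line:step} at most $M^{O(D)}$ times. Each execution is a generalized
eigenproblem of order at most $\max\{M^2,|\Gamma|\}$. It is well conditioned
because $\cN(c)\ge\norm{c}^2$. Its entries are exponentially long sums, but
additive estimates of them are enough.

\begin{lemma}\label{lem:implement}
With probability at least $0.9$, all instances of line~\ref{line:step} and of
\eqref{eq:root} that arise in \eqref{eq:outer} can be solved correctly with a
total of $M^{O(D)}\poly(|\Gamma|)$ operations and oracle calls.
\end{lemma}

The proof is in Appendix~\ref{sec:app}. If the bound on time or on the number of
rounds is ever exceeded, we stop and return the zero automaton. Together with
Lemma~\ref{lem:outer}, this proves Theorem~\ref{thm:fit}.

\section{Approximate Minimization of Probabilistic Automata}\label{sec:min}

We now return to distributions on $\sstar$ and prove our main result.

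\begin{theorem}\label{thm:main}
There is a randomized algorithm with the following properties. Its input is an
$n$-state WFA computing a distribution $f$ on $\sstar$, numbers $k,B\ge1$ and
$0<\eps<1$, and a power of two $T\ge2$ with $\sum_{|x|\ge T}f(x)\le\eps/3$. It
returns a WFA with at most
\[
K=(kBT/\eps)^{O(\log^2T)}
\]
states, using $K\cdot\poly(n,|\Sigma|)$ operations. With probability at least
$0.9$, the function $h$ of this WFA satisfies, for every PA $g$ with at most $k$
states,
\begin{enumerate}
\item[\rm(i)] $\norm{f-h}_1\le\norm{f-g}_1+\eps$ if $\chi^2(g\|f)\le B$;
\item[\rm(ii)] $\norm{f-h}_1\le\min\{1,\ 5kT^2\norm{f-g}_1^{1/3}\}+\eps$ in all cases.
\end{enumerate}
\end{theorem}

The state bound depends on neither $n$ nor $|\Sigma|$, and no constant depends
on $f$. If strings have expected length $L\ge1$, Markov's inequality lets us
take $T\le6L/\eps$.

Two special cases show what (i) means. First, $B=1$ gives, for every input,
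\[
\norm{f-h}_1\le\inf_g\sqrt{\chi^2(g\|f)}+\eps ,
\]
where $g$ ranges over all $k$-state PA. (When $\chi^2>1$, use (ii).) So the
$\ell^1$ error is at most the best possible \emph{relative} $\ell^2$ error, plus
$\eps$. Second, suppose $f=(1-\eta)g+\eta q$, where $g$ is a $k$-state PA,
$\eta\le1/2$, and the distribution $q$ may have any number of states. Then
$\chi^2(g\|f)\le1$, and the error is at most $2\eta+\eps$. Note also that $B$
can be quasi-polynomially large while $K$ remains quasi-polynomial.

To prove the theorem we construct a reference family from $f$ alone, and show
that each competitor has small norm after its rarely visited states are removed.

\subsection{Pruning a Hidden Markov Model}

Let $g$ be a $k$-state HMM on $\Gamma^T$, with hidden states $z_0,\dots,z_T$.
Fix $0<\beta\le1$ and a set $E\subseteq[T]\times\Gamma$ of forbidden emissions.
Say that a state $z$ is \emph{kept} at time $t$ if $\Pr_g[z_t=z]\ge\beta$. Let
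$\tilde\A_{t,\sigma}$ be zero if $(t,\sigma)\in E$. Otherwise let it be
$\A_\sigma$ with the rows of the states not kept at time $t-1$ set to zero. For
an interval $J$, not necessarily dyadic, and $x\in\Gamma^J$, define
\[
\tilde\A_J(x)=\prod_{t\in J}\tilde\A_{t,x_t},\qquad
a_J(x)=\text{the largest row sum of }\tilde\A_J(x),
\]
with the product taken from left to right. Finally let
$\tilde g(x)=\azero^\top\tilde\A_{[T]}(x)\mat{1}$.

\begin{lemma}\label{lem:prune}
The following hold.
\begin{enumerate}
\item $\norm{g-\tilde g}_1\le kT\beta+\sum_{(t,\sigma)\in E}g_{\{t\}}(\sigma)$.
\item $a_J\le g_J/\beta$. Also $a_J\le a_{J_1}\otimes\dots\otimes a_{J_r}$ for
every partition of $J$ into intervals $J_1,\dots,J_r$.
\item If $R\ge1$ and $\sum_xa_J(x)^2/\nu_J(x)\le R$ for all dyadic $J\ne[T]$,
then $\norm{\tilde g}_\nu\le kR^{(D+1)/2}$.
\end{enumerate}
\end{lemma}
\begin{proof}
The quantity $\norm{g-\tilde g}_1$ is the probability that a run makes a
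forbidden emission or visits, before time $T$, a state that is not kept. A union
bound gives the first claim.

Let $J$ begin at position $s+1$. The sum of row $z$ of $\tilde\A_J(x)$ is zero
unless $z$ is kept at time $s$, and then it is at most
$\Pr_g[x_J=x\mid z_s=z]\le g_J(x)/\beta$. The largest row sum is
submultiplicative on nonnegative matrices. This proves the second claim.

It follows that $0\le\tilde g\le\bigotimes_{J\in\cP(I)}a_J$, so
$\norm{\tilde g/\sqrt{\nu^I}}^2\le R^{D+1}$. For a fixed context $x_{I^c}$, the
value $\tilde g(x)$ is linear in the $k^2$ entries of $\tilde\A_I(x_I)$. Hence
$(\tilde g/\sqrt{\nu^I})_{\langle I\rangle}$ has rank at most $k^2$, and its
trace norm is at most $k$ times its Frobenius norm.
\end{proof}

\subsection{Choosing the Reference Family}

Let $f$ be a distribution on $\Gamma^T$. A competitor may produce strings that
are very unlikely under $f$. To cover them, we allow the reference to forget its
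past at a few positions. For a dyadic $J$ define
\[
\rho_J=\sum_{r\ge1}\ \sum_{J=J_1\cup\dots\cup J_r}T^{-(r-1)}\,
f_{J_1}\otimes\dots\otimes f_{J_r},
\]
where the inner sum is over partitions into $r$ consecutive nonempty intervals.
The total mass of $\rho_J$ is $(1+1/T)^{|J|-1}<3$. The \emph{reference family of
$f$} is given by $\nu_J=\rho_J/3$ plus the positive constant that makes the
total mass equal to $1$. In particular $\nu_J\ge f_J/3$.

Given the interval marginals of $f$, we evaluate $\rho_J$ by dynamic programming
over the last cut. To sample from its normalization, we cut each gap of $J$
independently with probability $1/(T+1)$ and fill the pieces from independent
samples of $f$.

\begin{lemma}\label{lem:reference}
Let $\nu$ be the reference family of $f$, let $J\ne[T]$ be dyadic, and put
$\eta=\norm{f-g}_1$.
\begin{enumerate}
\item If $\chi^2(g\|f)\le B$ with $B\ge1$, and $E=\emptyset$, then
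$\sum a_J^2/\nu_J\le6B/\beta^2$.
\item Let $E=\{(t,\sigma):g_{\{t\}}(\sigma)>2f_{\{t\}}(\sigma)\}$. Then
$\norm{g-\tilde g}_1\le kT\beta+T\eta$. If $\beta\ge2T\eta^{1/3}$, then also
$\sum a_J^2/\nu_J\le12T/\beta^2$.
\end{enumerate}
\end{lemma}
\begin{proof}
For the first claim,
$\sum a_J^2/\nu_J\le3\beta^{-2}\sum g_J^2/f_J\le3\beta^{-2}(1+B)$.

For the second, call a string $y$ on an interval $L$ \emph{bad} if
$g_L(y)>2f_L(y)$. On bad strings $g_L\le2(g_L-f_L)$, so their total $g_L$-mass
is at most $\eta$. The bound on $\norm{g-\tilde g}_1$ now follows from
Lemma~\ref{lem:prune}, and so do the estimates
\begin{equation}\label{eq:bad}
\sum_{y\text{ bad}}a_L(y)\le\frac\eta\beta,\qquad
\sum_ya_L(y)\le\frac1\beta,\qquad
a_L(y)\le\frac2\beta f_L(y)\ \text{ if $y$ is not bad.}
\end{equation}

Take $x\in\Gamma^J$ with $a_J(x)>0$. By the choice of $E$, no single symbol of
$x$ is bad. Repeatedly remove the shortest bad prefix of what is left of $x$.
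This yields some number $j\ge0$ of bad pieces, and a remainder that is empty or
not bad. Each bad piece splits into its last symbol and the rest, and neither of
these is bad. So $x$ is a concatenation of $r\le2j+1$ pieces, on intervals
$J_1,\dots,J_r$, none of which is bad. By submultiplicativity and
\eqref{eq:bad},
\[
a_J(x)\le(2/\beta)^r\prod_{i=1}^rf_{J_i}(x_{J_i})\le(2T/\beta)^{2j+1}\rho_J(x).
\]
There are at most $T^j$ choices for the endpoints of $j$ bad pieces. Using
submultiplicativity and \eqref{eq:bad} again, the sum of $a_J(x)$ over all $x$
with exactly $j$ bad pieces is at most $(T\eta/\beta)^j/\beta$. Therefore
\[
\sum_x\frac{a_J(x)^2}{\nu_J(x)}
\le3\sum_{j\ge0}\Big(\frac{2T}{\beta}\Big)^{2j+1}
\Big(\frac{T\eta}{\beta}\Big)^j\frac1\beta
=\frac{6T}{\beta^2}\sum_{j\ge0}\Big(\frac{4T^3\eta}{\beta^3}\Big)^j
\le\frac{12T}{\beta^2}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
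Let $\Gamma=\Sigma\cup\{\#\}$, and map each $x\in\sstar$ to the first $T$
symbols of $x\#\#\cdots$. Let $f'$ and $g'$ be the images of $f$ and $g$. Adding
an absorbing state that emits $\#$ shows that $g'$ is an HMM with $k+1$ states.

To access $f'$, first minimize the input exactly. Then $\sum_\sigma\A_\sigma$
has spectral radius less than $1$ \cite[Section~5.2]{BPP15}. On $\Gamma^T$, the
function $f'$ is computed by the WFA with initial vector $(\azero,0)$, final
vector $((\mI-\sum_\sigma\A_\sigma)^{-1}\ainf,\,1)$, and transitions
\[
\A'_\sigma=\begin{pmatrix}\A_\sigma&0\\0&0\end{pmatrix},\qquad
\A'_\#=\begin{pmatrix}0&\ainf\\0&1\end{pmatrix}.
\]
Marginalizing a position amounts to summing these matrices. So we can evaluate
all interval marginals of $f'$, and sample from $f'$, in time
$\poly(n,|\Sigma|,T)$.

Run the algorithm of Theorem~\ref{thm:fit} on $f'$ and its reference family,
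with accuracy $\eps/3$ and
\[
\Lambda=(k+1)\big(12BT/\beta_0^2\big)^{(D+1)/2},\qquad\text{where }\
\beta_0=\frac{\eps}{3(k+1)T}.
\]
Since $\Lambda=(kBT/\eps)^{O(\log T)}$, the size and time are as claimed. Let
$h'$ be the result, and return $h(x)=\sum_{j=1}^Th'(x\#^j)$. A WFA for $h$ is
obtained by changing the final vector and deleting the transitions on $\#$.
Because $h'$ vanishes outside $\Gamma^T$, we have $h(x)=h'(x\#^{T-|x|})$ for
$|x|<T$ and $h(x)=0$ otherwise. So $\norm{f-h}_1\le\norm{f'-h'}_1+\eps/3$, and
with probability at least $0.9$,
\begin{equation}\label{eq:compete}
\norm{f-h}_1\le\norm{f'-\tilde g}_1+2\eps/3
\qquad\text{for all $\tilde g$ with }\norm{\tilde g}_\nu\le\Lambda .
\end{equation}

For (i), prune $g'$ with $\beta=\beta_0$ and $E=\emptyset$. We have
$\chi^2(g'\|f')\le B$, so Lemmas~\ref{lem:prune} and~\ref{lem:reference} give
$\norm{\tilde g}_\nu\le\Lambda$ and $\norm{f'-\tilde g}_1\le\norm{f-g}_1+\eps/3$.

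For (ii), taking $\tilde g=0$ in \eqref{eq:compete} gives the bound $1+\eps$.
Let $\eta=\norm{f'-g'}_1\le\norm{f-g}_1$. We may assume $2T\eta^{1/3}\le1$, since
otherwise the minimum in (ii) is $1$. Prune $g'$ with
$\beta=\max\{\beta_0,2T\eta^{1/3}\}$ and the set $E$ from the second part of
Lemma~\ref{lem:reference}. Again $\norm{\tilde g}_\nu\le\Lambda$, and
\[
\norm{f'-\tilde g}_1\le\eta+T\eta+(k+1)T\beta\le5kT^2\eta^{1/3}+\eps/3 .\qedhere
\]
\end{proof}

\section{Technical Discussions}\label{sec:discuss}

We first explain why the length of the strings has to appear in
Theorem~\ref{thm:main}. We then apply Theorem~\ref{thm:fit} to two themes of
\cite{BPP15}: error bounds in terms of singular values, and learning without
realizability.

\subsection{The Dependence on the Length}

The cost of truncating a singular value automaton does not depend on how long
typical strings are. In total variation this is impossible unless
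$\mathrm{P}=\mathrm{NP}$, even if we only try to remove a small fraction of the
states. Earlier hardness results \cite{LP02,Kie18} concern computing the distance
between two given automata exactly or to high precision.

\begin{theorem}\label{thm:hard}
Fix $0<\xi<1/2$. Unless $\mathrm{P}=\mathrm{NP}$, no polynomial-time algorithm,
given an $n$-state PA $f$ over $\{0,1\}$ with rational weights, distinguishes
the following cases.
\begin{enumerate}
\item[\rm(a)] Some PA $g$ with at most $n^\xi$ states has
$\chi^2(g\|f)\le4^{-n}$, and hence $\norm{f-g}_1\le2^{-n}$.
\item[\rm(b)] Every WFA $h$ with at most $n-n^\xi$ states has
$\norm{f-h}_1\ge(1-2^{-n})(1+\norm{h}_1)$.
\end{enumerate}
\end{theorem}
\begin{proof}
Take a 3-CNF formula with $m\ge3$ variables and $c\ge1$ clauses, each on three
distinct variables. Let $w$ be the distribution on $\{0,1\}^m$ that picks a
uniform clause and then a uniform assignment violating it. Thus $w(x)=0$ if $x$
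satisfies the formula, and $w(x)\ge2^{-m}/c$ otherwise. Put $n_0=c(m-1)+m+2$,
choose $n\ge n_0^{1/\xi}$ of polynomial size, and set
\[
r=n-n_0,\qquad\tau=2^{-10n},\qquad N=2^{12n},\qquad\theta=2^{-14n}.
\]

A \emph{block} is a string $x0^j1$ with $x\in\{0,1\}^m$ and $j\ge0$. Blocks form
a prefix code. Define three distributions on blocks:
\[
p_0(x0^j1)=w(x)2^{-j-1},\qquad q(x0^j1)=2^{-m}\mat{1}[j=r],\qquad
p=(1-\tau)p_0+\tau q .
\]
In its start state, the PA $f$ stops with probability $\theta$. Otherwise it
emits a block drawn from $p$ and returns to the start. The PA $g$ does the same
with $p_0$. It needs the start state, a chain of $m-1$ states for each clause,
and one state for the tail $0^j1$, hence at most $n_0\le n^\xi$ states. A
further chain of $m+r$ states for $q$ gives $f$ exactly $n$ states.

\emph{Suppose the formula is unsatisfiable.} Since $p\ge p_0/2$,
\[
\chi:=\chi^2(p_0\|p)\le2\tau^2\sum q^2/p_0\le2\tau^2c\,2^{r+1}\le2^{1-18n}.
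\]
Summing over the number of blocks gives
\[
1+\chi^2(g\|f)=\sum_{i\ge0}\theta(1-\theta)^i(1+\chi)^i
\le\frac{\theta}{\theta-\chi}\le1+4^{-n},
\]
which is case (a).

\emph{Suppose $x^*$ satisfies the formula.} Let $h$ have at most $r$ states,
noting that $r\ge n-n^\xi$. We may assume $\norm{h}_1<\infty$. Put
$H(u)=\sum_v|h(uv)|$ and $b_j=x^*0^j1$. We claim that for every string $u$,
\begin{equation}\label{eq:dominance}
H(ub_r)\le\sum_{j\ne r}H(ub_j).
\end{equation}
Let $s_j=\sum_v\operatorname{sign}(h(ub_rv))\,h(ub_jv)$, so that $s_r=H(ub_r)$
and $|s_j|\le H(ub_j)$. The $r+1$ functions $v\mapsto h(ux^*0^iv)$,
$0\le i\le r$, are linearly dependent. Hence the matrix
$(s_{i+j})_{0\le i,j\le r}$ is singular. If \eqref{eq:dominance} failed, this
matrix would be strictly diagonally dominant after reversing its columns. This
contradiction proves the claim.

If $H(u)>0$, then $P(b)=H(ub)/H(u)$ has total mass at most $1$ on blocks. We
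have $p(b_r)=\omega:=\tau2^{-m}$, and $p(b_j)=0$ for $j\ne r$. By
\eqref{eq:dominance},
\[
\sum_b\sqrt{p(b)P(b)}\le1-\frac12\sum_b\big(\sqrt{p(b)}-\sqrt{P(b)}\big)^2
\le1-\frac12\Big(\big(\sqrt\omega-\sqrt{P(b_r)}\big)^2+P(b_r)\Big)
\le1-\frac\omega4 .
\]
Extend $p$ multiplicatively to sequences of blocks. By induction, the sum of
$\sqrt{p(u)H(u)}$ over sequences $u$ of $N$ blocks is at most
$\sqrt{\norm{h}_1}\,e^{-N\omega/4}$. Under $f$, strings with fewer than $N$
blocks have mass at most $N\theta$, and strings starting with $u$ have mass at
most $p(u)$. Since $N\omega\ge2^n$ and $n\ge7$,
\[
2\sum_y\min\{f(y),|h(y)|\}\le2N\theta+2\sqrt{\norm{h}_1}\,e^{-2^{n-2}}
\le2^{-n}(1+\norm{h}_1).
\]
Case (b) follows from $|f-h|\ge f+|h|-2\min\{f,|h|\}$.
\end{proof}

The same instances apply to the search problem. Suppose an algorithm returned,
in time polynomial in the size of $f$, a WFA with at most $n-n^\xi$ states
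satisfying (i) and (ii) for $k=\lfloor n^\xi\rfloor$, $B=1$ and $\eps=1/4$. Then
$\sum_xh(x)>1/2$ in case (a), whereas $\norm{h}_1<1/2$ in case (b). The sum can
be computed by linear algebra, so we could decide satisfiability.

\subsection{Bounds in Terms of Singular Values}

For a distribution $f$ on $\Gamma^T$, consider the normalized Hankel matrix
$(f/\sqrt{f_I\otimes f_{I^c}})_{\langle I\rangle}$. Its singular values are the
canonical correlations between an infix and its context. Let $\tau_f$ be the
largest sum of these singular values over dyadic $I$. Let $\psi_f\ge1$ be the
least constant such that $f_I\le\psi_f\,f_{I_0}\otimes f_{I_1}$ for all dyadic
$I$ with $|I|>1$. Both numbers depend only on $f$. Together they control the
number of states needed in total variation, with no reference to a nearby small
automaton.

\begin{proposition}\label{prop:singular}
Every distribution $f$ on $\Gamma^T$ is within $\ell^1$ distance $\eps$ of a WFA
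with at most $(\tau_f\,\psi_f^{D}\,T/\eps)^{O(\log T)}$ states.
\end{proposition}
\begin{proof}
Let $\nu$ be the reference family of $f$, and let $I$ have depth $d$. Descending
from the root gives $f\le\psi_f^d\,f_I\otimes\bigotimes_{J\in\cS(I)}f_J$. Summing
over $x_I$ gives $f_{I^c}\le\psi_f^d\bigotimes_{J\in\cS(I)}f_J$. If $|I|>1$, we
also split $f_I$ once more. Since $\nu_J\ge f_J/3$, the ratio
$(f_I\otimes f_{I^c})/\nu^I$ is at most $(3\psi_f)^{D+1}$. It is the product of a
row factor and a column factor, so $\norm{f}_\nu\le\tau_f(3\psi_f)^{(D+1)/2}$.
Now apply Theorem~\ref{thm:fit} with $g=f$.
\end{proof}

\subsection{Non-realizable Learning}

Learning an HMM from independent samples is at least as hard as learning noisy
parities \cite{MR06}, so it is natural to allow queries. A \emph{next-symbol
oracle} for $f$ returns the conditional distribution of the next symbol after
any prefix of positive probability. A language model provides this kind of
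access. The extraction of WFA from such black boxes was analyzed in \cite{LPR21}
for one-letter alphabets and the Hankel norm.

\begin{proposition}\label{prop:learn}
Let $f$ be any distribution on $\Gamma^T$, and let $g$ be an unknown $k$-state
HMM with $g\le Bf$. Given $k$, $B$, $\eps$ and a next-symbol oracle for $f$, one
can find a WFA $h$ with $K=(kBT/\eps)^{O(\log^2T)}$ states in time
$K\cdot\poly(|\Gamma|)$, such that $\norm{f-h}_1\le\norm{f-g}_1+\eps$ with
probability at least $0.8$.
\end{proposition}
\begin{proof}
Let $\beta=\eps/(2kT)$ and $N=\lceil(2B/\beta)\ln(10kT)\rceil$. Draw
$y^1,\dots,y^N$ from $f$. For a dyadic $J$ beginning at position $s+1$, let
\[
\nu_J(x)=\frac12|\Gamma|^{-|J|}
+\frac1{2N}\sum_{i=1}^N\Pr\nolimits_f\big[x_J=x\mid x_{[s]}=y^i_{[s]}\big].
\]
The oracle lets us evaluate and sample $f$ and every $\nu_J$.

Prune $g$ with this $\beta$ and $E=\emptyset$. Fix $s<T$ and a state $z$ kept at
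time $s$. The ratio $\varrho(y)=\Pr_g[x_{[s]}=y,\,z_s=z]/f_{[s]}(y)$ lies in
$[0,B]$ and has mean at least $\beta$ under $f$. So $\varrho\ge\beta/2$ with
probability at least $\beta/(2B)$. With probability at least $0.9$, every such
pair $(s,z)$ has a sampled prefix $y$ with $\varrho(y)\ge\beta/2$. For this
prefix, $f\ge g/B$ and the Markov property give
\[
\Pr\nolimits_f[x_J=x\mid x_{[s]}=y]\ge\frac{\beta}{2B}\Pr\nolimits_g[x_J=x\mid z_s=z].
\]
Hence $a_J\le(4BN/\beta)\nu_J$ and $\sum a_J^2/\nu_J\le4BN/\beta^2$. By
Lemma~\ref{lem:prune}, $\norm{\tilde g}_\nu\le k(4BN/\beta^2)^{(D+1)/2}$ and
$\norm{g-\tilde g}_1\le\eps/2$. Apply Theorem~\ref{thm:fit} with accuracy
$\eps/2$.
\end{proof}

\section{Conclusions and Future Work}\label{sec:concl}

Weighting the Hankel matrices by marginals of the input makes spectral methods
meaningful in total variation. The resulting algorithm matches the error of the
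best small probabilistic automaton at bounded $\chi^2$-divergence, at
quasi-polynomial cost, and some dependence on the length is unavoidable.

Three limitations remain. First, the size and time are quasi-polynomial, and the
algorithm is not meant to be practical. We do not know whether polynomial bounds
in $k$, $T$ and $1/\eps$ are possible; Theorem~\ref{thm:hard} uses exponentially
long strings and does not exclude them. Second, for competitors of unbounded
$\chi^2$-divergence we prove only the weaker bound (ii), and we do not know
whether (i) extends to them. Third, the competitors in Theorem~\ref{thm:main}
have nonnegative weights, while the output may take negative values, as in
spectral learning. It would be interesting to allow signed competitors, or to
determine the cost of insisting on a probabilistic output.

\appendix

\section{Proof of Lemma~\ref{lem:implement}}\label{sec:app}

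Call a quantity \emph{moderate} if it is at most $M^{O(D)}\poly(|\Gamma|)$. A
column is stored as its coefficient vector $c$ together with pointers to $\mU_0$
and $\mU_1$. Any entry of a column can then be evaluated exactly at moderate
cost. The same holds for $h_r(x)$ and, by \eqref{eq:outer}, for $\phi_r(x)$.

Estimates affect only which coefficient vectors are chosen and when a loop
stops. Given these choices, all columns and test vectors are defined by the
exact formulas of Algorithm~\ref{alg:span}. So estimation errors do not
accumulate from one round to the next.

A \emph{$\zeta$-sampler} for a vector $u$ is a randomized procedure that returns
each index $x$ with probability between $e^{-\zeta}u(x)^2$ and $e^\zeta u(x)^2$,
and otherwise reports failure. Coordinate vectors have trivial $0$-samplers. The
root test $\Phi=\phi_r\sqrt\mu$ also has one: draw $x$ from $\mu$ and accept it
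with probability $\phi_r(x)^2$.

\begin{lemma}\label{lem:sampler}
Let $0<\zeta_0\le1/(2T)$. Each column $u\in\cH_I$ can be given, when it is
created, a $(|I|-1)\zeta_0$-sampler of moderate expected cost. Preparing it
takes $\poly(M,1/\zeta_0)\log(1/p)$ calls to the samplers and evaluators of the
level below, and fails with probability at most $p$.
\end{lemma}
\begin{proof}
For $|I|=1$ the vector is explicit. Otherwise
$u=\frac12\kappa_I\sum c_{jl}\,v_j\otimes w_l$ with $\norm{c}\le1$, where
$j\le m_0$, $l\le m_1$ and $m_0,m_1\le M$. By induction the $v_j$ and $w_l$ have
$\zeta$-samplers with $\zeta=(|I|/2-1)\zeta_0$.

One \emph{trial} picks $j$ and $l$ uniformly and runs the two samplers. If they
return $x$ and $y$, it accepts $xy$ with probability
\[
\frac{u(xy)^2}{\sum_{j'}v_{j'}(x)^2\cdot\sum_{l'}w_{l'}(y)^2},
\]
which is at most $1$ by Cauchy--Schwarz. A trial thus returns $xy$ with
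probability within a factor $e^{\pm2\zeta}$ of $u(xy)^2/(m_0m_1)$. By
Lemma~\ref{lem:size}, its success probability $s$ satisfies
\[
e^{-2\zeta}\delta^2\le m_0m_1s\le e^{2\zeta}/4 .
\]
Use repeated trials, once, to find $\hat s$ within a factor $e^{\pm\zeta_0}$ of
$s$. Then $m_0m_1\hat s\le1$.

The sampler fails immediately with probability $1-m_0m_1\hat s$, and otherwise
repeats trials until one succeeds. Its distortion is at most
$2\zeta+\zeta_0=(|I|-1)\zeta_0$. It makes $m_0m_1\hat s/s\le2M^2$ trials in
expectation, so its expected cost over $D$ levels is moderate.
\end{proof}

\begin{lemma}\label{lem:estimate}
Let $a,b\in\cH_J$ have norm at most $1$. Let each of
$\mat{O}_1,\dots,\mat{O}_\ell$ be either multiplication by a function $d_i$ with
$|d_i|\le1$, or an operator $v_iu_i^\top$, where $u_i,v_i\in\cH_{J_i}$ have norm
at most $1$ and $J_i\subseteq J$. Suppose that all these functions can be
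evaluated, and that $a$ and the $u_i$ have $\zeta$-samplers. Then $O(\ell+1)$
calls produce a random variable $Y$ with
\[
|\mathbb{E}Y-\ip{a}{\mat{O}_1\cdots\mat{O}_\ell b}|\le e^{(\ell+1)\zeta}-1,
\qquad\mathbb{E}Y^2\le e^{(\ell+1)\zeta}.
\]
\end{lemma}
\begin{proof}
A \emph{path} is a sequence $\pi=(x^0,\dots,x^\ell)$ in $\Gamma^J$ such that
$x^i=x^{i-1}$ when $\mat{O}_i$ is a multiplication, and $x^i$ agrees with
$x^{i-1}$ outside $J_i$ otherwise. Expanding the product gives
$\ip{a}{\mat{O}_1\cdots\mat{O}_\ell b}=\sum_\pi F(\pi)G(\pi)$, where
\[
F(\pi)=a(x^0)\prod u_i(x^i_{J_i}),\qquad
G(\pi)=b(x^\ell)\prod v_i(x^{i-1}_{J_i})\prod d_i(x^i),
\]
and each product is over the operators of the relevant kind. Summing over
$x^\ell,x^{\ell-1},\dots,x^0$ in this order shows $\sum F^2\le1$. The opposite
order shows $\sum G^2\le1$. Hence $\sum|FG|\le1$.

Running the samplers from left to right returns $\pi$ with probability within a
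factor $e^{\pm(\ell+1)\zeta}$ of $F(\pi)^2$. Let $Y=G(\pi)/F(\pi)$, and let
$Y=0$ if a sampler fails. Both bounds follow.
\end{proof}

We now list the matrices to be estimated. In line~\ref{line:step},
\[
\cN(c)=c^\top(\mI+\mat{G})c,\qquad\norm{\Psi[\mW c]}^2=c^\top\mat{F}c ,
\]
where, writing $W_j$ for the columns of $\mW$,
\[
\mat{G}(j,l)=\ip{W_j}{\kappa_I^2W_l},\qquad
\mat{F}(j,l)=\ip{\Psi}{W_jW_l^\top\Psi}.
\]
Each $W_j$ is a coordinate vector or a tensor product of two columns, so it has
a $T\zeta_0$-sampler. Lemma~\ref{lem:estimate} therefore applies directly to the
entries of $\mat{G}$. It also applies to the entries of every Gram matrix
$\mU^\top\mU$ and, at the root, to those of $\mU^\top\Phi$.

To estimate $\mat{F}$, note that $\Psi$ is obtained from the root test by at
most $3(D+1)$ operators, each of the form $\kappa_J$, $\mP_\mU$ or
$\mQ_\mU=\mI-\mP_\mU$. Moreover
\[
\mP_\mU=\sum_{j,l}\mat{C}(j,l)\,u_ju_l^\top,\qquad
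\mat{C}=(\mI+\mU^\top\mU)^{-1}.
\]
The entries of $\mat{C}$ lie in $[-1,1]$, and an error of operator norm
$\zeta\le1/2$ in $\mU^\top\mU$ changes them by at most $2\zeta$. After
expansion, $\mat{F}(j,l)$ is a signed sum of at most $(1+M^2)^{6(D+1)}$ terms.
Each term is a product of $O(D)$ such entries and one quantity covered by
Lemma~\ref{lem:estimate} with $\ell=O(D)$.

It follows that for a suitable moderate value of $1/\zeta_0$, and with a
moderate number of independent copies of each $Y$, we obtain all these matrices
to within $\delta^2$ in operator norm. We symmetrize the estimates of the
symmetric ones. Only moderately many estimates and samplers are needed in total.
Taking medians of means, a union bound makes all of them correct with
probability at least $0.95$.

Given estimates $\hat{\mat{F}}$ and $\hat{\mat{G}}$, solve the generalized
eigenproblem
\[
V=\max\ c^\top\hat{\mat{F}}c\quad\text{subject to}\quad
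c^\top\big((1+\delta^2)\mI+\hat{\mat{G}}\big)c\le1 .
\]
The feasible set is contained in $\{\cN\le1\}$ and contains
$\{\cN\le1/(1+2\delta^2)\}$. On it, the objective is accurate to within
$\delta^2$. If $V\ge5\delta^2$, the maximizer has $\norm{\Psi[\mW c]}\ge2\delta$.
Otherwise $\lambda^2\le6\delta^2(1+2\delta^2)\le16\delta^2$. This implements
line~\ref{line:step}.

We treat \eqref{eq:root} in the same way, with the estimated linear objective
and the same enlargement of the quadratic form. The optimum is at most
$3\Lambda$, so shrinking the feasible set loses at most $3\Lambda\delta^2$. The
error in the objective loses at most $6\Lambda\delta^2$. Since $\delta\le1/9$,
the total loss is at most $\delta\Lambda$.

The expected cost up to the first incorrect estimate is moderate. By Markov's
inequality, a time limit of twenty times this bound adds at most $0.05$ to the
failure probability. This completes the proof of Lemma~\ref{lem:implement}.
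\qed

\end{document}
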